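\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\newtheorem{question}[definition]{Question}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\gep}{\varepsilon}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\WP}{\mathcal{WP}}
\newcommand{\spl}{\trianglelefteq}

\begin{document}

\title{On the uniqueness of weak Pinsker cofiltrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By Austin's theorem, every ergodic automorphism has a decreasing sequence of factors whose entropies tend to zero and each of which has a Bernoulli complement in the preceding one. We consider the uniqueness problem posed by Benzoni: is such a weak Pinsker cofiltration determined up to isomorphism by the automorphism and by its entropies?

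We show that the answer is negative for every ergodic automorphism of finite positive entropy and every strictly decreasing sequence of entropies. The cofiltrations are all finitely isomorphic, but they form a continuum of isomorphism classes. In particular, a Bernoulli shift has weak Pinsker cofiltrations which are not of product type. For a $K$-automorphism, passing to a subsequence restores uniqueness if and only if the automorphism is Bernoulli.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

This paper deals with the ways in which Bernoulli factors can be split off an automorphism. Let $T$ be an ergodic automorphism of a Lebesgue space $(X,m)$ with $0<h(T)<\infty$. Ornstein \cite{Or1} showed that $T$ need not be the product of a Bernoulli shift and an automorphism of zero entropy. Thouvenot \cite{Th2} introduced the weaker property in which the second factor only has arbitrarily small entropy, and Austin \cite{Au} proved that it always holds. Repeating the splitting, one obtains invariant measurable partitions
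$$
\gep=\xi_0\ge\xi_1\ge\xi_2\ge\dots,\qquad h(\xi_n)\to0,
$$
such that $\xi_n$ has an independent Bernoulli complement $\delta_n$ in $\xi_{n-1}$. Such a sequence is called a {\bf weak Pinsker cofiltration}.

These sequences were introduced by Benzoni \cite{Be}, as filtrations indexed by $n\le0$, with the aim of classifying automorphisms of positive entropy. The central question of \cite{Be} is whether they are unique up to isomorphism. The numbers $h(\xi_n)$ are obvious invariants, so the problem is: are two weak Pinsker cofiltrations of $T$ with the same entropies isomorphic?

\medskip

For a Bernoulli shift this asks whether every weak Pinsker cofiltration is of {\bf product type}, that is, whether the complements $\delta_n$ can be chosen to generate. Benzoni proved that a suitable {\bf subsequence} is always of product type. This is an analogue of Vershik's lacunary theorem (see \cite{Ve}). As far as we know, it is the strongest earlier result on the problem.

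Cofiltrations which are not of product type are well known when no automorphism is present \cite{Ve}, \cite{Sm}, \cite{ES}, and cofiltrations of factors were studied in \cite{LR}. In the present problem the entropies must tend to zero, every complement must be Bernoulli, and the automorphism is prescribed.

\medskip

A similar obstruction appears in Rubshtein's work \cite{Ru} on $\rho$-uniform one-sided Markov shifts. There a choice of an independent complement represents the shift as a {\bf skew product} over a Bernoulli shift. The complements fail to generate because of {\bf persistent} sets of states, which the chosen coloring of the graph cannot merge. The failure of all choices at once is then measured by an index defined from the cofiltration alone.

We work with a graph that changes from stage to stage. The states are {\bf pointers}. At each stage, the pointer rotates the order in which finitely many Bernoulli processes enter the cofiltration, and one of these processes determines the next pointer. Two different pointers read that process at different steps. Whatever complements are used, they merge only with small probability, and these probabilities are summable (Proposition \ref{persist}).

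The index which records this is defined by adapted couplings. These come from Vershik's standardness criterion and Tsirelson's cosiness \cite{Ve}, \cite{ES}. Summable merging probabilities also underlie the example in \cite{Sm}.

\medskip

Our main results are the following (Theorems \ref{main1} and \ref{main2}). Fix $T$ and a sequence $h(T)=h_0>h_1>\dots$ tending to $0$, and consider the weak Pinsker cofiltrations of $T$ with $h(\xi_n)=h_n$.
\begin{itemize}
\item {\it Any two of them are finitely isomorphic.}
\item {\it There is a continuum of them which are pairwise nonisomorphic, even if the isomorphism is not required to commute with $T$.}
\item {\it If $T$ is a non-Bernoulli $K$-automorphism, there is a continuum of them no two of which have isomorphic subsequences.}
\end{itemize}

\medskip

We proceed in the following order. Section \ref{s2} contains the definitions, the finite isomorphism, and a way to adjust the entropies of a cofiltration. In Section \ref{s3} we construct the skew products and prove that their pointers persist. Section \ref{s4} introduces a second invariant, which survives the passage to subsequences. The main theorems and their consequences are in Section \ref{s5}.

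We do not consider automorphisms of infinite entropy, and we study subsequences only for $K$-automorphisms.

\section{Class of weak Pinsker cofiltrations}\label{s2}

\subsection{Invariant partitions and Bernoulli complements}\label{ss2.1}

All partitions are measurable and all relations hold mod $0$. We write $\gep$ for the partition into points, $\nu$ for the trivial partition, and $\xi(x)$ for the element of $\xi$ containing $x$. A {\bf finite function} is a measurable function with finitely many values. When necessary, its values are identified with positive integers.

An invariant partition $\xi$ defines a factor $T_\xi$, whose entropy is denoted by $h(\xi)$. An automorphism is {\bf Bernoulli} if it is isomorphic to the shift of an i.i.d.\ process. The one-point automorphism is allowed. A countable product of Bernoulli automorphisms is Bernoulli.

Let $\zeta\le\xi$ be invariant. A {\bf Bernoulli complement} of $\zeta$ in $\xi$ is an invariant partition $\delta$, independent of $\zeta$, such that $\delta\vee\zeta=\xi$ and $T_\delta$ is Bernoulli. We write $\zeta\spl\xi$ if one exists. This relation is transitive.

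We use three known theorems, for ergodic automorphisms of finite entropy.
\begin{enumerate}
\item[(O)] (Ornstein \cite{Or2}) Bernoulli automorphisms of equal entropy are isomorphic, and every factor of a Bernoulli automorphism is Bernoulli.
\item[(A)] (Austin \cite{Au}) For every invariant $\xi$ and every $c>0$ there exists $\zeta\spl\xi$ with $h(\zeta)<c$.
\item[(T)] (Thouvenot \cite{Th1}) If $\zeta\spl\gep$ and $\xi\ge\zeta$ is invariant, then $\zeta\spl\xi$.
\end{enumerate}

\subsection{Classes $\WP(T,\bh)$ and finite isomorphism}\label{ss2.2}

\begin{definition}
A sequence $\xi=\{\xi_n\}_{n\ge0}$ of invariant partitions is a {\bf weak Pinsker cofiltration} if $\xi_0=\gep$, $\xi_n\spl\xi_{n-1}$ for $n\ge1$, and $h(\xi_n)\to0$. It is of {\bf product type} if the complements $\delta_n$ of $\xi_n$ in $\xi_{n-1}$ can be chosen so that $\bigvee_n\delta_n=\gep$.
\end{definition}

In the latter case $\xi_n=\bigvee_{j>n}\delta_j$ for all $n$.

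A {\bf profile} for $T$ is a sequence $\bh=\{h_n\}$ with $h(T)=h_0>h_1>\dots$ and $h_n\to0$. We put
$$
\Delta_n=h_{n-1}-h_n>0,
$$
and denote by $\WP(T,\bh)$ the class of weak Pinsker cofiltrations of $T$ with $h(\xi_n)=h_n$ for all $n$.

\begin{remark}
Nothing is lost by requiring strict inequalities. If $h(\xi_{n-1})=h(\xi_n)$, then $\xi_{n-1}=\xi_n$ and the repeated term can be deleted. If $h(\xi_n)=0$, then $\xi_n$ is the Pinsker partition, the sequence stops there, and uniqueness follows from (O).
\end{remark}

\begin{definition}
Two cofiltrations $\xi,\xi'\in\WP(T,\bh)$ are
\begin{enumerate}
\item[(i)] {\bf isomorphic} if an automorphism $\Phi$ commuting with $T$ satisfies $\Phi\xi_n=\xi_n'$ for all $n$;
\item[(ii)] {\bf finitely isomorphic} if for every $N$ there is such a $\Phi$ with $\Phi\xi_n=\xi_n'$ for all $n\le N$;
\item[(iii)] {\bf lacunarily isomorphic} if there is such a $\Phi$ with $\Phi\xi_n=\xi_n'$ for infinitely many $n$.
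\end{enumerate}
\end{definition}

An isomorphism between subsequences cannot change the indices, since it preserves entropy. Thus (iii) means exactly that $\xi$ and $\xi'$ have isomorphic subsequences.

The next statement is a short combination of (A) and (T), and may be known to specialists.

\begin{proposition}\label{cancel}
If $\zeta\spl\gep$, $\zeta'\spl\gep$ and $h(\zeta)=h(\zeta')>0$, then $T_\zeta$ and $T_{\zeta'}$ are isomorphic.
\end{proposition}

\begin{proof}
Put $h=h(\zeta)$. By (A) choose $\alpha\spl\zeta$ and $\alpha'\spl\zeta'$ of entropy less than $h/2$. Let $\gamma=\alpha\vee\alpha'$, so that $h(\gamma)<h$. Since $\alpha\spl\gep$ and $\alpha'\spl\gep$, (T) gives $\alpha\spl\gamma$ and $\alpha'\spl\gamma$.

Let $B$ be Bernoulli with entropy $h-h(\gamma)$. Both $T_\gamma\times B$ and $T_\zeta$ are products of $T_\alpha$ with a Bernoulli automorphism of entropy $h-h(\alpha)$. They are isomorphic by (O). In the same way $T_\gamma\times B$ is isomorphic to $T_{\zeta'}$.
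\end{proof}

\begin{corollary}\label{finite}
Any two members of $\WP(T,\bh)$ are finitely isomorphic.
\end{corollary}

\begin{proof}
Choose complements $\delta_n$ and $\delta_n'$. They give the decomposition
$$
T\cong T_{\delta_1}\times\dots\times T_{\delta_N}\times T_{\xi_N}
$$
and a similar one for $\xi'$. Corresponding factors are isomorphic, by (O) and Proposition \ref{cancel}. The product of these isomorphisms carries $\xi_n$ to $\xi_n'$ for $n\le N$.
\end{proof}

\subsection{Padding}\label{ss2.3}

Let $\zeta\spl\gep$, let $R$ be Bernoulli, and let $\eta$ be a weak Pinsker cofiltration of $S=T_\zeta\times R$. Suppose that
\begin{equation}\label{fit}
d_n:=h(\eta_{n-1})-h(\eta_n)<\Delta_n,\qquad n\ge1 .
\end{equation}
Take Bernoulli automorphisms $B_n$ of spaces $Z_n$ with $h(B_n)=\Delta_n-d_n$. Let $\kappa_n$ be the partition of $Z=\prod_{j\ge1} Z_j$ generated by the coordinates $j>n$. The sequence
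\begin{equation}\label{pad}
\xi_n=\eta_n\times\kappa_n
\end{equation}
will be called the {\bf padding} of $\eta$.

\begin{lemma}\label{padding}
The automorphism $S\times\prod_nB_n$ is isomorphic to $T$, and any such isomorphism carries the padding to a member of $\WP(T,\bh)$.
\end{lemma}

\begin{proof}
Since $h(\eta_n)\to0$, we have $h(S)=\sum d_n$. The total entropy is therefore $\sum\Delta_n=h(T)$. So $R\times\prod B_n$ is Bernoulli with entropy $h(T)-h(\zeta)$, and (O) gives the first assertion. The partition $\xi_n$ has a Bernoulli complement of entropy $\Delta_n$ in $\xi_{n-1}$. Hence $h(\xi_n)=h_n$.
\end{proof}

\section{Skew products and persistent pointers}\label{s3}

\subsection{Adapted couplings and the index $s_\xi$}\label{ss3.1}

In this subsection $\xi$ is any decreasing sequence of partitions of a Lebesgue space $(X,m)$. No automorphism is involved.

\begin{definition}\label{coupling}
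Let $0\le a<b$. An {\bf $(a,b)$-coupling} is a pair $(x,x')$ of random points, each with distribution $m$, such that:
\begin{enumerate}
\item[(i)] $\xi_b(x)=\xi_b(x')$, and $\xi_a(x)$, $\xi_a(x')$ are conditionally independent given this common element;
\item[(ii)] for every $n\le a$, the conditional distribution of $x$ given the pair $(\xi_n(x),\xi_n(x'))$ is the conditional measure of $m$ on $\xi_n(x)$, and the same holds with $x$ and $x'$ interchanged.
\end{enumerate}
For a finite function $f$ define the {\bf index}
$$
s_\xi(f;a,b)=\inf\PP\{f(x)\ne f(x')\},
$$
where the infimum is over all $(a,b)$-couplings.
\end{definition}

The relatively independent coupling over $\xi_b$ is an $(a,b)$-coupling, so the infimum is over a nonempty set. The definition refers to no choice of complements. Thus, if $\Phi$ preserves the measure and $\Phi\xi_n=\xi_n'$ for all $n$, then
\begin{equation}\label{inv}
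s_\xi(f\circ\Phi;a,b)=s_{\xi'}(f;a,b).
\end{equation}
Also, since both marginals of a coupling equal $m$,
\begin{equation}\label{lip}
|s_\xi(f;a,b)-s_\xi(g;a,b)|\le2\,m\{f\ne g\}.
\end{equation}

\begin{lemma}\label{neutral}
Let $X=Y\times\prod_jZ_j$ be a product of probability spaces, and let $\xi$ have the form (\ref{pad}) with a decreasing sequence $\eta$ on $Y$. If $a_k<b_k$, $a_k\to\infty$ and $\eta_{a_k}=\eta_{b_k}$, then $s_\xi(f;a_k,b_k)\to0$ for every finite function $f$.
\end{lemma}

\begin{proof}
By (\ref{lip}) we may assume that $f$ depends only on the coordinates in $Y,Z_1,\dots,Z_r$. Let $a_k\ge r$. Obtain $x'$ from $x$ by replacing the coordinates in $Z_j$, $a_k<j\le b_k$, with independent copies. Then $f(x)=f(x')$.

Condition (i) of Definition \ref{coupling} holds because $\eta_{a_k}=\eta_{b_k}$. For $n\le a_k$, the pair $(\xi_n(x),\xi_n(x'))$ consists of $\xi_n(x)$ and the new coordinates, which are independent of $x$. The situation is symmetric in $x$ and $x'$, so (ii) holds as well.
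\end{proof}

\subsection{The skew product cofiltration}\label{ss3.2}

Fix a profile $\bh$. Put $L_k=2^{k+3}$ for $k\ge0$, and
$$
a_0=0,\qquad a_1=1,\qquad b_k=a_k+L_k,\qquad a_{k+1}=b_k+1\qquad(k\ge1).
$$
The set $J_k=\{a_k+1,\dots,b_k\}$ is the $k$-th {\bf stage}. The positive integers outside the stages are $a_1,a_2,\dots$. We identify $\Z/L$ with $\{0,\dots,L-1\}$ and denote the elements of $J_k$ by
$$
n(k,j)=a_k+1+j,\qquad j\in\Z/L_k .
$$
Choose $p_k\in(0,1)$, $k\ge1$, so small that
\begin{equation}\label{pk}
p_{k+1}\le2^{-k-3}p_k,\qquad
H(p_k,1-p_k)+p_k\log L_{k-1}<\min_{n\in J_k}\Delta_n .
\end{equation}

Let $\cK\subseteq\N=\{1,2,\dots\}$ be infinite. For $k\in\cK$, let $k^+$ be its successor in $\cK$ and $k^-$ its predecessor in $\cK\cup\{0\}$. Let $\rho_k$ be the distribution on $\{*\}\cup\Z/L_{k^-}$ which gives mass $1-p_k$ to $*$ and equal masses to the other symbols. By (\ref{pk}),
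\begin{equation}\label{ent}
H(\rho_k)<\Delta_n,\qquad n\in J_k .
\end{equation}
Take independent random variables
$$
w_{k,j}(i),\qquad k\in\cK,\quad j\in\Z/L_k,\quad i\in\Z,
$$
where $w_{k,j}(i)$ has distribution $\rho_k$. The shift in $i$ is a Bernoulli automorphism $R^{\cK}$. Its entropy $\sum_{k\in\cK} L_kH(\rho_k)$ is finite by (\ref{ent}). We write $w_k$ for the family of processes $w_{k,j}$, $j\in\Z/L_k$.

The {\bf pointer} $t_k(i)\in\Z/L_{k^-}$ is the last symbol different from $*$ in the sequence $\dots,w_{k,0}(i-1),w_{k,0}(i)$. It is uniformly distributed and depends only on $w_k$. Since $t_{k^+}(i)\in\Z/L_k$, we can define
\begin{equation}\label{twist}
y_{k,j}(i)=w_{k,\;j-t_{k^+}(i)}(i),\qquad j\in\Z/L_k .
\end{equation}
Thus the pointer from stage $k^+$ rotates the coordinates of stage $k$.

Let $\pi_n=\pi^{\cK}_n$ be the invariant partition generated by the processes $y_{k,j}$ with $n(k,j)>n$ together with the families $w_l$ with $a_l\ge n$, where $k,l\in\cK$.

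\begin{lemma}\label{pi}
The sequence $\pi^{\cK}$ is a weak Pinsker cofiltration of $R^{\cK}$. If $n=n(k,j)$ with $k\in\cK$, the process $y_{k,j}$ is i.i.d.\ with distribution $\rho_k$ and generates a complement of $\pi_n$ in $\pi_{n-1}$. For all other $n\ge1$ we have $\pi_n=\pi_{n-1}$.
\end{lemma}

\begin{proof}
Condition on all $w_l$ with $l>k$. Then (\ref{twist}) is a fixed rearrangement of the variables $w_{k,j}(i)$. Hence the variables $y_{k,j}(i)$, for this $k$, are i.i.d.\ with distribution $\rho_k$ and independent of all $w_l$, $l>k$. Together with $w_{k^+}$ they determine $w_k$.

It follows that $\pi_{a_k}$ is generated by the $w_l$ with $l\ge k$, and $\pi_{b_k}$ by the $w_l$ with $l>k$. In passing from $\pi_{b_k}$ to $\pi_{a_k}$, the processes $y_{k,j}$ are added one at a time, in decreasing order of $j$. This gives the assertions about complements. Finally, $\pi_0=\gep$ and
$$
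h(\pi_{a_k})=\sum_{l\in\cK,\ l\ge k}L_lH(\rho_l)\to0 .\qedhere
$$
\end{proof}

\subsection{Persistence of the pointers}\label{ss3.3}

Let $k_1=\min\cK$ and $f^{\cK}=t_{k_1}(0)$.

\begin{proposition}\label{persist}
Let $\xi_n=\pi^{\cK}_n\times\sigma_n$, where $\sigma$ is any decreasing sequence of partitions of another Lebesgue space. Then
$$
s_\xi(f^{\cK};a_k,b_k)\ge\tfrac12\qquad\text{for all }k\in\cK .
$$
\end{proposition}

\begin{proof}
Take an $(a_k,b_k)$-coupling $(x,x')$. Functions evaluated at $x'$ are marked by a prime. For $l\in\cK$ let $E_l$ be the event $t_l(0)=t_l'(0)$.

The variable $t_k(0)$ is $\xi_{a_k}$-measurable, uniform, and independent of $\xi_{b_k}$. So condition (i) of Definition \ref{coupling} gives
\begin{equation}\label{top}
\PP(E_k)=1/L_{k^-}.
\end{equation}
We shall prove that for $l\in\cK$, $l<k$,
\begin{equation}\label{step}
\PP(E_l\setminus E_{l^+})\le\frac1{L_{l^-}}+\frac{2p_{l^+}}{p_l}.
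\end{equation}
Put $u=t_{l^+}(0)$. For $j\in\Z/L_l$, let $\tau_j$ be the last symbol different from $*$ in the sequence $\dots,y_{l,j}(-1),y_{l,j}(0)$. By Lemma \ref{pi}, $\tau_j$ is uniform on $\Z/L_{l^-}$ and independent of $\xi_{n(l,j)}$.

\medskip

First we compare $t_l(0)$ with $\tau_u$. Let $-G$ be the last time $i\le0$ at which $w_{l,0}(i)\ne*$. Then $G$ is independent of $w_{l^+}$ and has mean less than $1/p_l$. Suppose that $w_{l^+,0}(i)=*$ for all $-G<i\le0$. Then $t_{l^+}(i)=u$ for $-G\le i\le0$. By (\ref{twist}), $y_{l,u}$ and $w_{l,0}$ coincide on this interval, and hence $\tau_u=t_l(0)$. Therefore
\begin{equation}\label{read}
\PP\{t_l(0)\ne\tau_u\}\le p_{l^+}/p_l ,
\end{equation}
and the same bound holds for $x'$.

\medskip

Next let $j<j'$ and $n=n(l,j)$. Note that $n\le a_k$. The variables $u$, $u'$ and $\tau'_{j'}$ are functions of the pair $(\xi_n(x),\xi_n(x'))$, because $a_{l^+}\ge n$ and $n(l,j')>n$. By condition (ii) of Definition \ref{coupling}, $\tau_j$ is uniform and independent of this pair. Thus
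$$
\PP\{u=j,\ u'=j',\ \tau_j=\tau'_{j'}\}=\frac1{L_{l^-}}\,\PP\{u=j,\ u'=j'\}.
$$
Interchanging $x$ and $x'$ gives the same equality for $j>j'$. Summing over $j\ne j'$, we get
$$
\PP\{u\ne u',\ \tau_u=\tau'_{u'}\}\le1/L_{l^-}.
$$
Together with (\ref{read}), this proves (\ref{step}).

\medskip

Now (\ref{top}), (\ref{step}) and (\ref{pk}) yield
$$
\PP(E_{k_1})\le\sum_{l\in\cK}\Big(\frac1{L_{l^-}}+\frac{2p_{l^+}}{p_l}\Big)
\le\sum_{i\ge0}2^{-i-3}+2\sum_{l\ge1}2^{-l-3}=\frac12 .\qedhere
$$
\end{proof}

\section{Conditionally independent blocks}\label{s4}

The cofiltration $\pi^{\cK}$ becomes of product type along the subsequence $\{a_k\}$. To distinguish subsequences we need another invariant. It measures the time scale on which a process looks Bernoulli over a given factor.

\subsection{The numbers $D_N(f,\zeta)$}\label{ss4.1}

For distributions $\mu,\mu'$ of sequences over a finite alphabet, let $\bar d_M(\mu,\mu')$ be the least expected proportion of disagreements among the coordinates $0,\dots,M-1$, over all couplings of $\mu$ and $\mu'$. Let $\mu^{[N]}$ be the product of the marginals of $\mu$ on the blocks $[jN,(j+1)N)$, $j\ge0$.

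Let $f$ be a finite function and $\zeta$ an invariant partition. Denote by $\mu_x$ the conditional distribution of the process $\{f\circ T^i\}_{i\ge0}$ on the element $\zeta(x)$.

\begin{definition}
For $N\ge1$ put
$$
D_N(f,\zeta)=\sup_{r\ge1}\int\bar d_{rN}\big(\mu_x,\mu_x^{[N]}\big)\,dm(x).
$$
\end{definition}

These numbers are preserved by isomorphisms of automorphisms. We use the characterization of Bernoulli processes by almost block independence \cite{Sh}, in the following direction.
\begin{enumerate}
\item[(S)] If $D_N(f,\nu)\to0$ as $N\to\infty$, the factor generated by $f$ is Bernoulli.
\end{enumerate}

\begin{lemma}\label{D}
\begin{enumerate}
\item[(i)] $|D_N(f,\zeta)-D_N(g,\zeta)|\le2\,m\{f\ne g\}$.
\item[(ii)] If $\zeta\spl\gep$, then $D_N(f,\zeta)\to0$ as $N\to\infty$.
\item[(iii)] If invariant partitions $\zeta_k$ decrease to $\nu$, then
$$\liminf_kD_N(f,\zeta_k)\ge D_N(f,\nu).$$
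\item[(iv)] Consider a product of two automorphisms, with invariant partitions $\zeta$, $\kappa$ and finite functions $\varphi$, $\psi$ on the first and the second factor respectively. Then $D_N(\varphi,\zeta\times\kappa)=D_N(\varphi,\zeta)$, and for every function $F$ of two variables
$$
D_N\big(F(\varphi,\psi),\zeta\times\kappa\big)\le D_N(\varphi,\zeta)+D_N(\psi,\kappa).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
(i) On each element of $\zeta$, couple the processes of $f$ and $g$ by evaluating them at the same point. After integration, the expected proportion of disagreements is $m\{f\ne g\}$. Doing this independently in each block gives the same bound for the block products. Now apply the triangle inequality.

(ii) Write a point of $X$ as $(z,b)$, where $z\in X/\zeta$ and $b=\{b_i\}$ is an i.i.d.\ sequence independent of $z$. By (i) we may assume that $f$ depends only on $z$ and $b_{-q},\dots,b_q$.

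For the $j$-th block, form a sequence $b^{(j)}$ which equals $b$ on that block and consists of new independent variables elsewhere. Compute the values of the process in the $j$-th block from $(z,b^{(j)})$. Given $z$, the resulting process has distribution $\mu_x^{[N]}$. It differs from the original process in at most $2q$ places per block. Hence $D_N(f,\zeta)\le2q/N$.

(iii) Fix $r$. By the reverse martingale theorem, the conditional distribution of the first $rN$ coordinates given $\zeta_k$ converges almost everywhere to their unconditional distribution. So the integrals in the definition of $D_N(f,\zeta_k)$, for this $r$, converge to the one for $\nu$. Take the supremum over $r$.

(iv) The process of $\varphi$ has the same conditional distribution given $\zeta\times\kappa$ as given $\zeta$. The two processes are conditionally independent given $\zeta\times\kappa$. Take the product of optimal couplings for them and apply $F$ coordinatewise.
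\end{proof}

\subsection{Behaviour under padding}\label{ss4.2}

\begin{lemma}\label{Dpad}
Let $\xi$ be the padding of $\eta$, and let $N_n\to\infty$. Suppose that $D_{N_n}(\varphi,\eta_n)\to0$ for every $\varphi$ in a set of finite functions which is dense for the metric $m\{\varphi\ne\varphi'\}$. Then $D_{N_n}(g,\xi_n)\to0$ for every finite function $g$ on the padded space.
\end{lemma}

\begin{proof}
By Lemma \ref{D}(i) we may assume that $g=F(\varphi,\psi)$, where $\varphi$ belongs to the dense set and $\psi$ is a finite function on $Z_1\times\dots\times Z_r$. For $n\ge r$ the process of $\psi$ is independent of $\kappa_n$. Hence Lemma \ref{D}(iv) gives
$$
D_{N_n}(g,\xi_n)\le D_{N_n}(\varphi,\eta_n)+D_{N_n}(\psi,\nu).
$$
The last term tends to $0$ by Lemma \ref{D}(ii), since $\prod B_j$ is Bernoulli.
\end{proof}

\section{Non-uniqueness}\label{s5}

\subsection{Main Theorems}\label{ss5.1}

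The first theorem answers the uniqueness question for every automorphism and every profile.

\begin{theorem}\label{main1}
Let $T$ be ergodic with $0<h(T)<\infty$, and let $\bh$ be a profile for $T$. Any two members of $\WP(T,\bh)$ are finitely isomorphic. To each infinite set $\cK\subseteq\N$ one can assign a cofiltration $\xi^{\cK}\in\WP(T,\bh)$ so that the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $\xi^{\cK}$ and $\xi^{\cK'}$ are isomorphic;
\item[(ii)] some automorphism of $(X,m)$, not necessarily commuting with $T$, carries $\xi^{\cK}_n$ to $\xi_n^{\cK'}$ for all $n$;
\item[(iii)] the symmetric difference of $\cK$ and $\cK'$ is finite.
\end{enumerate}
In particular, $\WP(T,\bh)$ contains a continuum of pairwise nonisomorphic cofiltrations.
\end{theorem}

\begin{proof}
The first assertion is Corollary \ref{finite}.

We use the notation of Section \ref{ss3.2}. By (A) choose $\zeta_0=\gep$ and $\zeta_k\spl\zeta_{k-1}$ with $h(\zeta_k)<\Delta_{a_k}$, $k\ge1$. Put $\theta_n=\zeta_k$ for $a_{k-1}\le n<a_k$. This is a weak Pinsker cofiltration of $T_{\zeta_1}$. It changes only at the steps $n=a_k$, where its entropy drops by less than $\Delta_{a_k}$.

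Consider
$$
\eta_n=\theta_n\times\pi_n^{\cK}\qquad\text{on}\qquad T_{\zeta_1}\times R^{\cK}.
$$
By Lemma \ref{pi} and (\ref{ent}), it satisfies (\ref{fit}). Let $\xi^{\cK}$ be its padding, regarded as a member of $\WP(T,\bh)$ by Lemma \ref{padding}.

Proposition \ref{persist} shows that
\begin{equation}\label{big}
s_{\xi^{\cK}}(f^{\cK};a_k,b_k)\ge\tfrac12,\qquad k\in\cK .
\end{equation}
For $k\notin\cK$ we have $\eta_{a_k}=\eta_{b_k}$. So by Lemma \ref{neutral}, for every finite function $g$,
\begin{equation}\label{small}
s_{\xi^{\cK}}(g;a_k,b_k)\to0\qquad\text{as }k\to\infty,\ k\notin\cK .
\end{equation}

Obviously (i) implies (ii). Suppose that (ii) holds with an automorphism $\Phi$. By (\ref{inv}) and (\ref{big}), the function $g=f^{\cK'}\circ\Phi$ satisfies $s_{\xi^{\cK}}(g;a_k,b_k)\ge\frac12$ for all $k\in\cK'$. By (\ref{small}), the set $\cK'\setminus\cK$ is finite. By symmetry so is $\cK\setminus\cK'$, and (iii) follows.

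Finally, suppose that (iii) holds. Choose $k\in\cK$ with $k^->0$ such that $\cK$ and $\cK'$ agree from $k^-$ onwards, and let $N=a_k$. The factors defined by $\xi_N^{\cK}$ and $\xi_N^{\cK'}$ are built from the same partitions $\zeta_l$, from processes $w_l$ ($l\ge k$) with the same distributions, and from Bernoulli automorphisms $B_j$ ($j>N$) with the same entropies. So there is an isomorphism between these factors which matches all the terms with $n\ge N$. The first $N$ complements are Bernoulli with entropies $\Delta_1,\dots,\Delta_N$ in both cases. Extending the isomorphism over them by (O), we obtain (i).
\end{proof}

We turn to subsequences. Recall that $T$ is a $K$-automorphism if $\nu$ is its only invariant partition of zero entropy. Part (i) below follows directly from Benzoni's theorem and is included for comparison.

\begin{theorem}\label{main2}
Let $T$ be a $K$-automorphism with $0<h(T)<\infty$, and let $\bh$ be a profile for $T$.
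\begin{enumerate}
\item[(i)] If $T$ is Bernoulli, any two members of $\WP(T,\bh)$ are lacunarily isomorphic.
\item[(ii)] If $T$ is not Bernoulli, there are cofiltrations $\xi^\omega\in\WP(T,\bh)$, $\omega\in\{0,1\}^{\N}$, no two of which are lacunarily isomorphic.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By \cite{Be}, every weak Pinsker cofiltration of a Bernoulli automorphism has a subsequence of product type. Apply this to $\xi$, and then to the corresponding subsequence of $\xi'$. Along the resulting set of indices, to which we adjoin $0$, both are of product type, with complements of equal entropies. They are isomorphic by (O).

\medskip

(ii) By (A) choose $\zeta_0=\gep$ and $\zeta_k\spl\zeta_{k-1}$ with $h(\zeta_1)<\Delta_1$ and $h(\zeta_k)\to0$. Since $T$ is a $K$-automorphism, the $\zeta_k$ decrease to $\nu$.

The factor $S=T_{\zeta_1}$ is not Bernoulli, for otherwise $T$ would be Bernoulli. Let $f$ be a finite generator of $S$, which exists by Krieger's theorem \cite{Kr}. By (S) there are $c>0$ and an infinite set $\cN\subseteq\N$ such that
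$$
D_N(f,\nu)>c,\qquad N\in\cN .
$$
Let $\varphi_1,\varphi_2,\dots$ be a dense sequence of finite functions on $X/\zeta_1$.

List the finite binary words $v$ by their length $|v|$, and lexicographically within each length. Along this list we choose increasing integers $k(v)$, with $k(\emptyset)=1$, and integers $N(v)\in\cN$, with $N(v)\ge|v|$, such that
\begin{enumerate}
\item[(a)] $h(\zeta_{k(v)})<\Delta_{|v|+1}$;
\item[(b)] $D_{N(v')}(f,\zeta_{k(v)})>c$ for every $v'$ preceding $v$;
\item[(c)] $D_{N(v)}(\varphi_j,\zeta_{k(v)})<1/(|v|+1)$ for all $j\le|v|$.
\end{enumerate}
Conditions (a) and (b) hold once $k(v)$ is large enough, by Lemma \ref{D}(iii). Since $\zeta_{k(v)}\spl\zeta_1$, condition (c) then holds once $N(v)$ is large enough, by Lemma \ref{D}(ii).

For $\omega\in\{0,1\}^{\N}$ put
$$
\eta^\omega_n=\zeta_{k(\omega|n)},
$$
where $\omega|n$ is the initial word of length $n$. This is a weak Pinsker cofiltration of $S$, and (a) implies (\ref{fit}). Let $\xi^\omega\in\WP(T,\bh)$ be its padding.

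Suppose that $\omega$ precedes $\omega'$ lexicographically, and put $N_n=N(\omega|n)$. By (c) and Lemma \ref{Dpad},
\begin{equation}\label{fast}
D_{N_n}(g,\xi_n^\omega)\to0\qquad\text{for every finite function }g .
\end{equation}
For all large $n$ the word $\omega|n$ precedes $\omega'|n$. Regard $f$ as a function on the padded space of $\omega'$. By (b) and Lemma \ref{D}(iv),
$$
D_{N_n}(f,\xi_n^{\omega'})>c\qquad\text{for all large }n .
$$
If $\Phi$ commutes with $T$ and $\Phi\xi_n^\omega=\xi_n^{\omega'}$ for infinitely many $n$, then $g=f\circ\Phi$ satisfies $D_{N_n}(g,\xi_n^\omega)>c$ for infinitely many $n$. This contradicts (\ref{fast}).
\end{proof}

\subsection{Consequences and examples}\label{ss5.2}

\noindent{\bf Bernoulli shifts.} The passage to a subsequence in Benzoni's theorem cannot be avoided, however fast the entropies decrease.

\begin{corollary}\label{Bern}
Let $T$ be Bernoulli with $0<h(T)<\infty$. For every profile $\bh$, the class $\WP(T,\bh)$ contains a continuum of pairwise nonisomorphic cofiltrations which are not of product type. They admit no generating sequence of independent complements, even if the complements are not required to be invariant.
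\end{corollary}

\begin{proof}
If $\xi$ has a generating sequence of independent complements, it has the form (\ref{pad}) with a one-point space $Y$. By Lemma \ref{neutral}, $s_\xi(g;a_k,b_k)\to0$ for every finite function $g$. By (\ref{big}), this fails for each $\xi^{\cK}$.
\end{proof}

\begin{example}
The cofiltration $\pi^{\N}$ of Section \ref{ss3.2} is an explicit example on the i.i.d.\ process $\{w_k\}$, and its construction uses none of (O), (A), (T). The term $\pi_{a_k}$ is generated by the independent families $w_k,w_{k+1},\dots$, so the subsequence $\{\pi_{a_k}\}$ is of product type. The intermediate terms differ from those of a product cofiltration only by the rotations (\ref{twist}). By Proposition \ref{persist} and Lemma \ref{neutral}, the whole sequence is not of product type.
\end{example}

\noindent{\bf $K$-automorphisms.} By Corollary \ref{Bern}, the failure of one weak Pinsker cofiltration to be of product type does not show that an automorphism is non-Bernoulli. Theorem \ref{main2} gives a criterion which does work.

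\begin{corollary}
For a $K$-automorphism $T$ with $0<h(T)<\infty$ the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $T$ is Bernoulli;
\item[(ii)] for some profile $\bh$, any two members of $\WP(T,\bh)$ are lacunarily isomorphic;
\item[(iii)] the same holds for every profile.
\end{enumerate}
\end{corollary}

We leave open the corresponding statement in the presence of a Pinsker factor.

\begin{question}
Let $T$ be ergodic with $0<h(T)<\infty$. Is it true that all members of $\WP(T,\bh)$ are lacunarily isomorphic if and only if $T$ is the product of a Bernoulli automorphism and an automorphism of zero entropy?
\end{question}

\end{document}
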